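\documentclass[reprint,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\jp}{\ensuremath{{\rm J}/\psi}}
\newcommand{\pt}{\ensuremath{p_{\rm T}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A sum rule for prompt and non-prompt \jp\ production in spherocity-selected $pp$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmonium yields in event-shape classes are used to study multiple parton interactions (MPI). They also contain an autocorrelation bias, which has so far been assessed with event generators or reduced by acceptance cuts. In this work, the bias is calculated for unweighted transverse spherocity in models of independent parton interactions, with no specific choice of production mechanism, fragmentation or overlap profile. The result is a sum rule without free parameters. It gives the \jp\ yield in a spherocity and forward-multiplicity class, through order $1/\av{N}$ in the mean track multiplicity, from minimum-bias quantities and the one- and two-particle moments of \jp\ events. The bias can therefore be subtracted using data alone. At any multiplicity, the MPI factor cancels in the modification factor $Q_{\rm pp}$ and in the non-prompt fraction $f_{\rm B}$. For jets of fixed shape, the sum rule places the crossing of $f_{\rm B}$ between the non-prompt and prompt peaks of $Q_{\rm pp}$, as found in PYTHIA8. The expansion is asymptotic, and its accuracy at LHC multiplicities remains to be tested.
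\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Charm and beauty quarks are created in hard scatterings, while most other particles in a $pp$ collision come from softer multiple parton interactions (MPI). The \jp\ meson connects the two regimes in both flavour sectors. Prompt \jp\ are formed directly or by feed-down from heavier charmonia, and non-prompt \jp\ come from beauty-hadron decays.

At midrapidity, the self-normalized \jp\ yield rises faster than the charged-particle multiplicity~\cite{ALICE20}. In Ref.~\cite{Weber}, this behaviour of PYTHIA8 is traced to autocorrelation: the scattering that makes the \jp\ also makes some of the particles that classify the event. The ALICE Collaboration has recently measured the prompt and non-prompt yields against the multiplicity in three azimuthal regions, and finds the strongest rise in the region around the \jp~\cite{ALICE26}. Such cuts reduce the bias, but even the transverse region can contain radiation from the \jp\ process.

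Menon Kavumpadikkal Radhakrishnan, Prasad, Mallick and Sahoo~\cite{Source} extended these studies to transverse spherocity, $S_0$, with two tunes of PYTHIA8. They find more \jp\ in isotropic than in jetty events, a peak in the modification factor $Q_{\rm pp}$, and a non-prompt fraction $f_{\rm B}$ whose ordering between the two classes reverses with \pt. These trends are attributed to a mixture of MPI, colour reconnection (CR) and autocorrelation, whose shares are not determined. Later studies of $D^0$ mesons~\cite{D0} and of classifier biases~\cite{Ortiz} also rest on simulation.

Several analytic ingredients are known. Poisson-distributed MPI at fixed impact parameter, and the preference of hard processes for central collisions, go back to Ref.~\cite{SvZ}. Multiplicity-dependent hard rates are treated geometrically in Ref.~\cite{ADS}, and centrality bias factors in Ref.~\cite{PS}. The separation of an event into a hard scattering and a remainder is used in Ref.~\cite{Cormier}. Choudhury and Nandy~\cite{CN} expand $S_0$ in azimuthal harmonics for a smooth particle distribution, and Gaussian fluctuations of such harmonics are familiar from flow analyses~\cite{Flow}. To our knowledge, the yield of a hard probe in a spherocity class has not been calculated. We do so here with the chaos expansion for Poisson processes~\cite{LP}, and express the leading autocorrelation through measurable moments.

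Section~\ref{sec:method} defines the models and the event classes. Section~\ref{sec:results} presents the sum rule and applies it to the observables of Ref.~\cite{Source}. Section~\ref{sec:summary} gives a summary with the limits of the result. The longer proofs are in the Appendix.

\section{Event model and methodology}
\label{sec:method}

\subsection{Independent parton interactions}

Let $N$ be the number of central tracks ($|\eta|<0.8$, $\pt>0.15$~GeV/$c$) and $V$ the number of particles in the forward V0M acceptance. A \emph{sub-collision} is one parton interaction together with its radiation, hadrons and decay products. We write $\oplus$ for the union of sets of particles, and assume the following.

\begin{enumerate}
\item[(i)] Each event $X$ has an overlap variable $z>0$, with $\av z=1$ and finite variance. Given $z$, it is the union of a Poisson number of independent sub-collisions, with mean $\Lambda=z\bar\Lambda$. The distribution of one sub-collision $Z$ does not depend on $z$ and is invariant under rotations about the beam.
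\item[(ii)] A sub-collision contains a bounded number of particles, and its multi-track azimuthal densities are bounded. With some probability $p_1>0$, it gives one central track and no forward particle.
\item[(iii)] The variable $z$ has a density $\rho$ such that $z\rho(z)$ has bounded variation.
\end{enumerate}

Assumption (i) is the eikonal picture of Ref.~\cite{SvZ}. It excludes CR and energy sharing between different sub-collisions. Assumptions (ii) and (iii) are regularity conditions. Apart from them, the jets, the charmonium formation and the decays within a sub-collision are arbitrary.

With $\bar n=\E N(Z)$, the minimum-bias mean is $\av N=\bar n\bar\Lambda$. By the high-activity limit we mean $\bar\Lambda\to\infty$, with $\rho$ and the distribution of $Z$ fixed.

\subsection{Transverse spherocity}

The unweighted spherocity~\cite{ALICES0} of tracks with azimuths $\varphi_i$ is given by $\sqrt{S_0}=\frac{\pi}{2N}\min_\theta\sum_i|\sin(\varphi_i-\theta)|$. Define $Q_k=\sum_i e^{2ik\varphi_i}$ for $k\ge1$. The Fourier series of $|\sin\varphi|$, used as in Ref.~\cite{CN}, gives
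\begin{equation}
\delta\equiv1-\sqrt{S_0}=\frac2N\max_\theta\sum_{k\ge1}\frac{{\rm Re}\,(Q_ke^{-2ik\theta})}{4k^2-1}.
\label{eq:delta}
\end{equation}
We also define
\begin{equation}
\kappa_k=\frac{\av{|Q_k|^2}}{\av N},\qquad e_k=\frac{|Q_k|^2}{\kappa_k}-N .
\end{equation}
Rotational invariance gives $\E Q_k(Z)=0$, so that $\kappa_k=\E|Q_k(Z)|^2/\bar n$ and $\E[e_k|z]=0$. Thus $e_k$ measures the anisotropy in excess of that of ordinary particle production.

An event class $C$ is specified by the weight
\begin{equation}
f(X)=s(V/\av V)\,\mathbf 1(N\ge10)\,\mathbf 1(\text{shape cut}).
\end{equation}
The shape cut is $\delta<\delta_c$ for isotropic events and $\delta>\delta_c$ for jetty events, each with its own $\delta_c$. It is absent for $S_0$-integrated events. The function $0\le s\le1$ is a V0M window with soft edges, meaning that $s'$ is bounded and continuous. The 0--100\% class has $s=1$. We write $P_C=\E f$ and $\av O_C=\E[Of]/P_C$.

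Appendix~\ref{app:limit} shows that, in the high-activity limit, the variables $Q_k/\sqrt{\kappa_kN}$ become independent complex Gaussians $g_k$ with $\E|g_k|^2=1$. Moreover, in distribution,
\begin{equation}
\begin{split}
\sqrt{\av N}\,\delta&\to M/\sqrt z,\\
M&=\max_\theta\sum_{k\ge1}\frac{2\sqrt{\kappa_k}\,{\rm Re}\,(g_ke^{-2ik\theta})}{4k^2-1},
\end{split}
\label{eq:limit}
\end{equation}
with $M$ independent of $z$. A cut at a fixed percentile therefore has $\sqrt{\av N}\,\delta_c\to x$ for a constant $x>0$. For a class with nonzero limiting probability, we define
\begin{equation}
\begin{gathered}
A=\frac12\frac{\partial\ln P_C}{\partial\ln\delta_c},\qquad
A_V=\frac{\partial\ln P_C}{\partial\ln G}\Big|_{G=1},\\
B_k=\av{|g_k|^2}_C-1,
\end{gathered}
\label{eq:coef}
\end{equation}
where $G$ is a gain applied to the forward signal, $V\to GV$, with the window held fixed. These coefficients are evaluated in the limiting minimum-bias distribution. They involve no information about the \jp.

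\section{Results and discussions}
\label{sec:results}

Let $a$ label a probe, such as prompt or non-prompt \jp\ in a bin of \pt\ and rapidity, and let $N_a$ be its number in an event. The self-normalized yield is $R_a(C)=\av{N_a}_C/\av{N_a}$. The average of an observable over probe events is $\av O_a=\av{N_aO}/\av{N_a}$.

Let $H_a$ be a sub-collision that is independent of $X$ and is drawn from the distribution of $Z$ weighted by $N_a(Z)$. The Poisson probabilities obey $nP_n(\Lambda)=\Lambda P_{n-1}(\Lambda)$. Singling out the sub-collision that contains the probe thus leaves an ordinary event, weighted by $\Lambda$:
\begin{equation}
\av O_a=\E[z\,O(X\oplus H_a)].
\label{eq:mecke}
\end{equation}
This is the Mecke formula~\cite{LPbook}. With $O=f$, it gives at any multiplicity
\begin{equation}
R_a(C)=\av z_C\;\frac{\E[zf(X\oplus H_a)]}{\E[zf(X)]}.
\label{eq:fact}
\end{equation}
The first factor is the MPI effect and is common to all probes. The second is the autocorrelation.

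The sub-collision $H_a$ cannot be isolated in an experiment, but its moments are accessible. Put $m_a=\E N(H_a)$, $v_a=\E V(H_a)$ and $\varepsilon_{a,k}=\E e_k(H_a)$. Equation~\eqref{eq:mecke} gives
\begin{equation}
\begin{gathered}
\av N_a=\av{z^2}\av N+m_a,\qquad \av{e_k}_a=\varepsilon_{a,k},\\
\av V_a=\av{z^2}\av V+v_a .
\end{gathered}
\label{eq:mom}
\end{equation}
The unknown $\av{z^2}$ drops out on comparison with a second probe. We take this to be any central track ($a={\rm ch}$, $N_a=N$) and define
\begin{equation}
\Delta_aO=\av O_a-\frac{\av{NO}}{\av N}.
\end{equation}

Our main result is the following sum rule. \emph{Under assumptions (i)--(iii), for every probe and every class defined above, in the high-activity limit,}
\begin{equation}
\boxed{\begin{aligned}
R_a(C)={}&\frac{\av N_C}{\av N}+\frac{A\,\Delta_aN+\sum_kB_k\,\Delta_ae_k}{\av N}\\
&+A_V\frac{\Delta_aV}{\av V}+o\big(\av N^{-1}\big).
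\end{aligned}}
\label{eq:sum}
\end{equation}
\emph{The coefficient $A$ is positive for isotropic classes and negative for jetty classes. In both cases,}
\begin{equation}
w_k\equiv-B_k/A>0,\qquad\sum_kw_k\le1 .
\label{eq:weights}
\end{equation}

To obtain it, we expand Eq.~\eqref{eq:fact}. Appendix~\ref{app:exp} proves that
\begin{equation}
\begin{split}
R_a(C)={}&\av z_C+\frac{Am_a+\sum_kB_k\varepsilon_{a,k}}{\av N}\\
&+A_V\frac{v_a}{\av V}+o\big(\av N^{-1}\big).
\end{split}
\label{eq:exp}
\end{equation}
For $a={\rm ch}$, the left side is exactly $\av N_C/\av N$. Subtracting this case and using Eq.~\eqref{eq:mom} gives Eq.~\eqref{eq:sum}. The factor $\av z_C$ cancels together with all its finite-multiplicity corrections. The signs and Eq.~\eqref{eq:weights} are proved in Appendix~\ref{app:sign}.

The right side of Eq.~\eqref{eq:sum} requires no \jp\ sample to be divided into classes. Subtracting its $\Delta_a$ terms from a measured yield leaves the charged-track baseline $\av N_C/\av N$, up to $o(1/\av N)$. A rapidity gap, in comparison, only makes $m_a$, $v_a$ or $\varepsilon_{a,k}$ smaller and in general leaves a bias of order $1/\av N$.

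We now turn to the observables of Ref.~\cite{Source}, beginning with the 0--100\% class, for which $A_V=0$. By Eq.~\eqref{eq:limit}, an event is isotropic with probability $P(M<x\sqrt z)$, which increases with $z$. Hence, in the limit,
\begin{equation}
R_a({\rm isotropic})>1>R_a({\rm jetty})
\end{equation}
for every probe and every overlap profile. This is the ordering seen in PYTHIA8. It follows from the $1/\sqrt N$ decrease of the statistical anisotropy, even though all sub-collisions have the same distribution.

The factor $Q_{\rm pp}$ is the unit-normalized \pt\ spectrum in $C$ divided by that of $S_0$-integrated events. The odds $f_{\rm B}/(1-f_{\rm B})$ in $C$ equal the inclusive odds times $R_{\rm B}/R_{\rm P}$, where B and P denote non-prompt and prompt \jp. In both observables, $\av z_C$ cancels exactly by Eq.~\eqref{eq:fact}. A correlation between $S_0$ and the number of independent MPI, however strong, thus cannot by itself move $Q_{\rm pp}$ from unity or split $f_{\rm B}$. The low-\pt\ splitting of $f_{\rm B}$, which Ref.~\cite{Source} reads as an MPI effect, needs either autocorrelation or a violation of (i). The same holds for the deviations from $Q_{\rm pp}=1$ found there at forward rapidity.

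The size of these effects is set by one number per probe,
\begin{equation}
K_a=m_a-\sum_kw_k\,\varepsilon_{a,k}.
\label{eq:K}
\end{equation}
Since $\av N_C/(\av z_C\av N)\to1$, Eq.~\eqref{eq:exp} gives, up to $o(1/\av N)$,
\begin{align}
Q_{\rm pp}(\pt)&=1+\frac{A}{\av N_C}\big[K(\pt)-\bar K\big],\label{eq:Q}\\
f_{\rm B}(C)&=f_{\rm B}+\frac{A f_{\rm B}(1-f_{\rm B})}{\av N_C}(K_{\rm B}-K_{\rm P}),\label{eq:fB}\\
\av\pt_C&=\av\pt+\frac{A}{\av N_C}\,{\rm Cov}(\pt,K).
\end{align}
Here $\av\pt$, the mean $\bar K$ and the covariance are taken over the \jp\ spectrum. Only differences of $K$ appear, and these are measurable through Eq.~\eqref{eq:mom}.

The two terms of Eq.~\eqref{eq:K} compete. Extra tracks dilute the statistical anisotropy of the event, while their collimation adds to it. By Eq.~\eqref{eq:weights}, $K_a\ge0$ whenever $\E|Q_k(H_a)|^2\le2\kappa_km_a$ for all $k$. A sub-collision can therefore be up to twice as anisotropic per track as ordinary production and still make the event \emph{more} isotropic. Harder \jp\ spectra in isotropic events are then possible without CR.

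To follow the \pt\ dependence, we add a model of $H_a$, which is used only for the statements about peaks and crossings. Let its $n$ tracks be emitted independently around a random axis, with fixed harmonics $\xi_k=|\E e^{2ik\varphi}|$ relative to that axis. Let $\E n=m$ and $\E[n(n-1)]=\gamma m^2$, with fixed $\gamma>0$. Then $\E|Q_k|^2=m+\gamma m^2\xi_k^2$, and
\begin{equation}
\begin{gathered}
K=\alpha m-\beta m^2,\\
\alpha=1+\sum_kw_k\Big(1-\frac1{\kappa_k}\Big),\quad
\beta=\gamma\sum_k\frac{w_k\xi_k^2}{\kappa_k}.
\end{gathered}
\end{equation}
Both coefficients are positive if all $\kappa_k>1/2$ and some $\xi_k\ne0$. The isotropic-minus-jetty splittings in Eqs.~\eqref{eq:Q} and~\eqref{eq:fB} involve the same positive combination of two such parabolas, one for each cut. Let $m_*$ be the position of its maximum. Then
\begin{equation}
f_{\rm B}^{\rm iso}-f_{\rm B}^{\rm jet}\propto(m_{\rm B}-m_{\rm P})(2m_*-m_{\rm B}-m_{\rm P}),
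\label{eq:cross}
\end{equation}
with a positive coefficient.

Suppose that $m_{\rm B}>m_{\rm P}$, as the extra beauty decay products suggest, and that both increase continuously with \pt\ through $m_*$. The splitting of $Q_{\rm pp}$ peaks where $m=m_*$, and so peaks first for non-prompt \jp. The last factor in Eq.~\eqref{eq:cross} decreases with \pt. It is positive at the non-prompt peak and negative at the prompt peak. Thus $f_{\rm B}$ is larger in isotropic events at low \pt, the ordering reverses exactly once, and
\begin{equation}
\pt^{\rm peak}({\rm B})<\pt^{\rm cross}(f_{\rm B})<\pt^{\rm peak}({\rm P}).
\end{equation}
The midrapidity values quoted in Ref.~\cite{Source} are about 5, 6 and 10~GeV/$c$, in this order.

For a rough magnitude, we keep only $k=1$ in Eq.~\eqref{eq:limit} and take a narrow range of $z$. For constant $\kappa_k$, this harmonic carries $(2/9)/(\pi^2/8-1)=95\%$ of the variance of the series. Then $w_1=1$ and $\delta^2$ is exponentially distributed. For 20\% classes, $A=-\ln5=-1.61$ (jetty) and $A=4\ln(5/4)=0.89$ (isotropic). The 0--1\% class of Ref.~\cite{Source} has $\av N_C\approx1.6\times20.17\approx32$. At this multiplicity, each unit of $K$ lowers the jetty yield by about 5\% and raises the isotropic yield by about 3\%. Two decay electrons alone, separated by $\Delta\varphi$, give $K=4-(2+2\cos2\Delta\varphi)/\kappa_1$, which can reach 4.

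The sum rule also describes the self-normalized yields in V0M classes. Without a shape cut, $A=B_k=0$, and the distance from the diagonal is $A_V\Delta_aV/\av V$. For the highest class, $s$ is increasing and $A_V>0$. At this order, the yield lies above the diagonal exactly when \jp\ events have a larger mean forward signal than track-weighted minimum-bias events. The V0M bias is thus governed by the forward particles of $H_a$, and the spherocity bias by its central tracks. This makes quantitative the closing observation of Ref.~\cite{Source}. Narrowing the V0M window brings the two values of $\av z_C$ together but leaves the term $AK_a/\av N$. This is consistent with the larger spherocity splitting reported there for midrapidity \jp.

Finally, the two terms of Eq.~\eqref{eq:K} can be separated by cutting on $\sqrt N\,\delta$ in place of $\delta$. The limit of this variable is $M$, which is independent of $z$. Equations~\eqref{eq:sum} and~\eqref{eq:exp} then hold with $A=0$ (Appendix~\ref{app:exp}), so the dilution term disappears. In the jet model with one harmonic, the crossing condition changes from $m_{\rm B}+m_{\rm P}=(2\kappa_1-1)/(\gamma\xi_1^2)$ to $m_{\rm B}+m_{\rm P}=(\kappa_1-1)/(\gamma\xi_1^2)$. With this cut, the crossing of $f_{\rm B}$ is predicted to move to lower \pt\ or to vanish.

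\section{Summary}
\label{sec:summary}

We have derived the spherocity dependence of prompt and non-prompt \jp\ production for independent parton interactions. The MPI factor is the same for all probes and cancels exactly in $Q_{\rm pp}$ and $f_{\rm B}$. The leading autocorrelation is fixed by the mean central multiplicity, forward multiplicity and two-particle harmonics of \jp\ events. Equation~\eqref{eq:sum} thus replaces trends found for particular tunes by a parameter-free relation between observables. It applies equally to open heavy flavour and bottomonia.

The result has two limits. First, PYTHIA8 couples sub-collisions through CR and momentum conservation, so the agreement noted above is qualitative and does not show that these effects are small. Second, Eq.~\eqref{eq:sum} is asymptotic, and we give no numerical bound on its remainder. The inclusive sample of Ref.~\cite{Source} has only $\av N\approx6$, where the corrections may be large. Equations~\eqref{eq:mecke}--\eqref{eq:mom} do not have this second limit. No simulation was performed here. Once the remainder has been calibrated with independent sub-collisions, a violation of the sum rule in Run~3 data would indicate physics beyond assumption (i).

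\appendix
\section*{Appendix}

\subsection{High-activity limit}
\label{app:limit}

Fix $z$. By the law of large numbers, $N/\av N\to z$ and $V/\av V\to z$. Each $Q_k$ is a Poisson sum of bounded, centred terms, with $\E|Q_k|^2=\kappa_k\bar n\Lambda$. Rotational invariance gives $\E Q_kQ_l=0$, and $\E Q_kQ_l^*=0$ for $k\ne l$. By the central limit theorem, any finite set of the $Q_k/\sqrt{\kappa_k\bar n\Lambda}$ converges to independent $g_k$.

If $n_{\max}$ bounds $N(Z)$, then $p_1/\bar n\le\kappa_k\le n_{\max}$. The harmonics above $L$ therefore obey
\begin{equation}
\E\sum_{k>L}\frac{|Q_k|}{\sqrt{\bar n\Lambda}\,(4k^2-1)}\le\frac{\sqrt{n_{\max}}}{2(2L+1)},
\end{equation}
uniformly in $\Lambda$. With Eq.~\eqref{eq:delta}, this proves Eq.~\eqref{eq:limit}. Adding one sub-collision does not change the limit.

As a function of any one $g_k$, $M$ is a maximum of affine functions whose gradients have the same nonzero length. It is therefore Lipschitz with nonzero gradient almost everywhere, and its level sets have zero area. Hence $M$ has no atoms, even conditionally on the other harmonics, and the probabilities of the cuts converge.

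Let $I$ be the limiting indicator of the shape cut; for isotropic events, $I=\mathbf 1(M<x\sqrt z)$. We define
\begin{equation}
\Phi(z)=\E[I|z],\qquad b_k(z)=\E[I(|g_k|^2-1)|z].
\end{equation}
The variables $|g_k|^2-1$ are orthonormal, so $\sum_kb_k^2\le1$. In the limit,
\begin{equation}
\begin{gathered}
P_C=\int\!\rho s\Phi\,dz,\qquad P_CB_k=\int\!\rho s b_k\,dz,\\
P_CA_V=\int\! z\rho s'\Phi\,dz .
\end{gathered}
\label{eq:int}
\end{equation}
For isotropic events, $P_C=\E\int_{M^2/x^2}^\infty\rho s\,dz$. By (iii) and the integrability of $\rho$, the function $z\rho$ is bounded and vanishes at $0$ and $\infty$. Differentiating in $x$ gives
\begin{equation}
P_CA=\E\big[(z\rho s)(M^2/x^2)\big]=-\int\!\Phi\,d(z\rho s).
\label{eq:A}
\end{equation}
The last expression also holds for jetty events, by taking complements. It vanishes whenever $\Phi$ is constant.

\subsection{Expansion of the autocorrelation}
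\label{app:exp}

The weight $f$ is discontinuous and cannot be expanded in a Taylor series. We expand instead in the number of added tracks.

Fix $z$, and let $H$ be either $H_a$ or $Z$, with $m=\E N(H)$ and $v=\E V(H)$. Put $F=\E[f(X)|z]$ and $F_H=\E[f(X\oplus H)|z]$. The symbol $\simeq$ means that the difference of the two sides tends to zero at each $z$, and is bounded by a constant times $1+z$ uniformly in $\bar\Lambda$. Such differences vanish on averaging over $z$, by dominated convergence.

Add the central tracks of $H$ first, and its forward particles afterwards. The second step changes only the argument of $s$. By the mean value theorem and Appendix~\ref{app:limit}, its contribution to $z\av N(F_H-F)$ is
\begin{equation}
\simeq v\,\frac{\av N}{\av V}\,z s'(z)\Phi(z).
\label{eq:fwd}
\end{equation}

For the first step, let $D_\varphi f(X)=f(X\oplus\varphi)-f(X)$ be the effect of one extra central track, and let $T_j=\E[D_{\varphi_1}\cdots D_{\varphi_j}f|z]$. Let $\mu_j$ be the density of ordered $j$-tuples of distinct tracks in $H$. It is bounded by (ii), since $H_a$ is a bounded reweighting of $Z$. Densities, inner products and norms refer to the measure $\prod_id\varphi_i/2\pi$. Expanding $\prod_{\varphi\in H}(1+D_\varphi)$ shows that this step changes $F$ by the finite sum
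\begin{equation}
\sum_{j\ge1}\frac{(\mu_j,T_j)}{j!}.
\end{equation}
By rotational invariance, $T_1$ is a constant $\chi(z)$, and the first term is $m\chi$.

The sub-collisions with one central track and no forward particle form a uniform Poisson process $X_1$ on the circle. It has mean $\lambda=p_1\Lambda$ and is independent of the rest of the event. We use two results of Ref.~\cite{LP} for a square-integrable function $h$ of such a process, with mean differences $T_j$:
\begin{equation}
\begin{gathered}
{\rm Var}\,h=\sum_{j\ge1}\frac{\lambda^j}{j!}\|T_j\|^2,\\
\E[h\,W(\mu)]=\lambda^2(\mu,T_2).
\end{gathered}
\label{eq:LP}
\end{equation}
Here $W(\mu)$ is the double Wiener--It\^o integral of a symmetric kernel $\mu$, and $\E W(\mu)^2=2\lambda^2\|\mu\|^2$. We take $h=\E[f|X_1,z]$, which lies in $[0,1]$ and has the same $T_j$ as $f$. The Cauchy--Schwarz inequality gives
\begin{equation}
|(\mu_j,T_j)|\le\sqrt{j!}\,\|\mu_j\|\,\lambda^{-j/2}.
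\label{eq:CS}
\end{equation}
Also, $|T_j|\le2^j$ and $z\av N=\bar n\lambda/p_1$. After multiplication by $z\av N$, each term with $j\ge3$ is at most a constant times $\min(\lambda,\lambda^{-1/2})$, and is therefore $\simeq0$. The term $j=2$ is uniformly bounded.

To evaluate that term, write $\mu_2=\sum_{\ell\in\mathbb Z}c_\ell\cos\ell(\varphi-\varphi')$, where $c_{-\ell}=c_\ell$, $\sum_\ell c_\ell^2<\infty$ and
\begin{equation}
c_{2k}=\E|Q_k(H)|^2-m .
\end{equation}
Equation~\eqref{eq:CS} bounds the tail of this series uniformly in $\lambda$, so the limit may be taken term by term. Let $q_\ell=\sum_{X_1}e^{i\ell\varphi}$. Then
\begin{equation}
W\big(\cos\ell(\varphi-\varphi')\big)=
\begin{cases}|q_\ell|^2-q_0,&\ell\ne0,\\(q_0-\lambda)^2-q_0,&\ell=0.\end{cases}
\end{equation}
Divided by $\lambda$, this converges to $|\zeta_\ell|^2-1$, where $\zeta_\ell$ has unit variance and is jointly Gaussian with the $g_k$. Its second moment is bounded, so its expectation against $f$ converges as well.

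For $\ell$ zero or odd, $\zeta_\ell$ is independent of all $g_k$ and contributes nothing. The variable $\zeta_{2k}$ is correlated only with $g_k$. Since $\E q_{2k}Q_k^*=\lambda$, the squared correlation coefficient is $p_1/(\bar n\kappa_k)$, and
\begin{equation}
\E\big[|\zeta_{2k}|^2-1\,\big|\,g\big]=\frac{p_1}{\bar n\kappa_k}\big(|g_k|^2-1\big).
\end{equation}
Adding $\ell=\pm2k$ in Eq.~\eqref{eq:LP}, we obtain $z\av N(\mu_2,T_2)/2\simeq s\sum_kb_kc_{2k}/\kappa_k$. Together with Eq.~\eqref{eq:fwd}, this gives
\begin{equation}
\begin{split}
z\av N(F_H-F)\simeq{}&m\,z\av N\chi+s\sum_k\frac{b_kc_{2k}}{\kappa_k}\\
&+v\frac{\av N}{\av V}zs'\Phi .
\end{split}
\label{eq:master}
\end{equation}

The central limit theorem does not determine the one-track response $\chi$ to the required accuracy. We find it by applying Eq.~\eqref{eq:master} to an ordinary sub-collision. Differentiating the Poisson weights gives $\partial_zF=\bar\Lambda(F_Z-F)$. For $H=Z$, we have $m=\bar n$, $c_{2k}=\bar n(\kappa_k-1)$ and $v\av N/\av V=\bar n$. Therefore
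\begin{equation}
z\av N\chi\simeq z\partial_zF-zs'\Phi-s\sum_kb_k\Big(1-\frac1{\kappa_k}\Big).
\end{equation}
Substituting this in Eq.~\eqref{eq:master} for $H=H_a$ gives
\begin{equation}
\begin{split}
z\av N(F_{H_a}-F)\simeq{}&m_a\big(z\partial_zF-zs'\Phi\big)\\
&+s\sum_kb_k\varepsilon_{a,k}+v_a\frac{\av N}{\av V}zs'\Phi .
\end{split}
\label{eq:final}
\end{equation}
Here $\varepsilon_{a,k}=[c_{2k}-m_a(\kappa_k-1)]/\kappa_k$ is square-summable, so the sum converges absolutely.

It remains to average over $z$. Since $0\le F\le1$ and $F\to s\Phi$ at every $z$, integration by parts gives
\begin{equation}
\int\! z\rho\,\partial_zF\,dz=-\int\! F\,d(z\rho)\to-\int\! s\Phi\,d(z\rho).
\end{equation}
The coefficient of $m_a$ thus tends to $-\int\Phi\,d(z\rho s)=P_CA$, by Eq.~\eqref{eq:A}. The other two terms are given by Eq.~\eqref{eq:int}. By Eq.~\eqref{eq:fact}, the left side of Eq.~\eqref{eq:final} averages to $\av NP_C[R_a(C)-\av z_C]$. This proves Eq.~\eqref{eq:exp}. The proof is unchanged for a cut on $\sqrt N\,\delta$, where $\Phi$ is constant and the coefficient of $m_a$ vanishes.

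\subsection{Signs of the coefficients}
\label{app:sign}

It suffices to treat an isotropic cut, because taking the complement reverses the signs of both $P_CA$ and $P_CB_k$.

For $u>0$, the set $\{M<u\}$ is convex in the variables $g_k$. Marginals of log-concave functions are log-concave~\cite{Prekopa}. Applying this to finitely many harmonics and passing to the limit shows that $P(M<u\,|\,g_k)$ is log-concave in $g_k$. By rotational invariance, it depends only on $|g_k|$, so it is non-increasing in $|g_k|$. It is not constant, since $P(M<u)>0$ while it tends to zero for large $|g_k|$. Its covariance with $|g_k|^2$ is therefore negative. Hence $b_k<0$ and $B_k<0$.

This argument holds for any variances of the harmonics. Multiplying one more $g_k$ by $\tau\ge1$ can thus only lower the probability of the class. Let $P_L(\tau)$ be that probability when $g_1,\dots,g_L$ are multiplied by $\tau$. Multiplying all harmonics is equivalent to $x\to x/\tau$, so
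\begin{equation}
P_L(\tau)\ge P_C(x/\tau),
\end{equation}
with equality at $\tau=1$. Differentiating the Gaussian density gives $P_L'(1)=2P_C\sum_{k\le L}B_k$. The right side has derivative $-2P_CA$. Therefore $0<-\sum_{k\le L}B_k\le A$ for every $L$, which proves $A>0$ and Eq.~\eqref{eq:weights}.

\end{document}
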